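# A short proof of the Bergman–Shelah theorem on closed permutation groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergman and Shelah proved that the closed subgroups of the symmetric group on a countably infinite set fall into exactly four classes, up to adjoining finitely many permutations. We give a short, self-contained proof based on involutions. It includes a proof of the required form of Galvin's theorem, and it uses neither the Macpherson–Neumann lemma nor Ore's commutator theorem.

## 1. Introduction

Let $\Omega=\{0,1,2,\dots\}$ and let $S=\operatorname{Sym}(\Omega)$, with the topology of pointwise convergence. For subgroups $G,H\le S$, write $H\preccurlyeq G$ if $H\le\langle G\cup U\rangle$ for some finite $U\subseteq S$. This is a preorder. Write $\prec$ for its strict part and $\approx$ for its equivalence relation. Thus $G\approx H$ if and only if $\langle G\cup U\rangle=\langle H\cup U\rangle$ for some finite $U$.

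The letters $\Gamma,\Delta$ always denote finite subsets of $\Omega$, and $G_{(\Gamma)}$ is the pointwise stabilizer of $\Gamma$ in $G$. Every subgroup $G$ has exactly one of the following *types*.

- **(i)** Every $G_{(\Gamma)}$ has an infinite orbit.
- **(ii)** Some $G_{(\Gamma)}$ has only finite orbits, but no $G_{(\Gamma)}$ has a finite bound on its orbit sizes.
- **(iii)** Some $G_{(\Gamma)}$ has a finite bound on its orbit sizes, but no $G_{(\Gamma)}$ is trivial.
- **(iv)** Some $G_{(\Gamma)}$ is trivial.

For $X\subseteq\Omega$, regard $\operatorname{Sym}(X)$ as the subgroup of $S$ fixing every point outside $X$. A *block system* is a family $\mathcal B$ of disjoint nonempty subsets of $\Omega$, called blocks. It defines the closed subgroup
$$\Pi(\mathcal B)=\prod_{B\in\mathcal B}\operatorname{Sym}(B)\le S .$$
Let $P$ be this group for a partition of $\Omega$ with one block of each size $2,3,4,\dots$. Let $Q$ be this group for a partition of $\Omega$ into pairs.

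**Theorem (Bergman–Shelah [1]).** *A closed subgroup of $S$ is $\approx$-equivalent to $S$, $P$, $Q$ or $1$ according as its type is (i), (ii), (iii) or (iv). Moreover,*
$$1\prec Q\prec P\prec S .$$
*Hence the closed subgroups lie in exactly four classes, and two of them are equivalent if and only if they have the same type.*

### Previous work

The simplest earlier proof I know is the original one [1, §§2–8]. Later work applies the theorem [8] or develops versions for monoids [4, 6, 7].

The original proof treats types (i), (ii) and (iii) separately. It builds five trees, two of them infinitely branching. For each type it needs a different lemma to pass from permutations *prescribed on* a set to permutations *supported on* a set. It also uses a factorization into "local" permutations, a parity correction, and three outside results:

- Galvin's theorem that every countable subgroup of $S$ lies in a two-generator subgroup [3];
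- the Macpherson–Neumann lemma on subgroups that induce the full symmetric group on an infinite subset [5];
- Ore's theorem that even permutations of a finite set are commutators [10].

### What is new

The contribution is the proof. It makes three simplifications.

1. **One algebraic lemma controls supports.** Lemma 3 puts a whole block group inside the group generated by the conjugates of one shift. Together with the colouring argument of Lemma 1, it replaces the three support lemmas, Ore's theorem and the parity correction. It also gives the required form of Galvin's theorem in a few lines.
2. **One finitely branching tree serves all three nontrivial types** (Proposition 5).
3. **Type (i) is finished by alternating between two sequences** (Proposition 6). They conjugate the two halves of a given involution into a fixed product of finite symmetric groups. This replaces both infinitely branching trees and the lemma on local permutations.

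Several ideas are retained from [1]: the model groups, the diagonal argument in Lemma 2, the commutator with a shift, and back-and-forth limits. So are two ideas in Proposition 5: conjugating one permutation by elements of $G$, and minimizing the orbit bound in type (iii). Observation (C) below is standard, and is used for a similar purpose in [2, §3]. The coding in Corollary 4 is in the tradition of [3, 9]. No result of these papers is assumed.

## 2. Block groups

Permutations act on the right, and $g^h=h^{-1}gh$. The identity counts as an involution. We use two elementary observations.

**(I)** *Every group $\Pi(\mathcal B)$ is generated by its involutions.* Indeed, identify each cycle of a permutation with $x\mapsto x+1$ on $\mathbb Z$ or $\mathbb Z/m\mathbb Z$. This map is $x\mapsto -x$ followed by $x\mapsto 1-x$. Factor all the cycles in this way simultaneously.

**(C)** *If $z\in\operatorname{Sym}(X)$, and $p,w\in S$ agree on $X$, then $z^p=z^w$.* Indeed, $z^p$ sends $xp$ to $xzp$ for $x\in X$, and fixes every other point.

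**Lemma 1.** *Let $\mathcal A,\mathcal B$ be block systems. Then $\Pi(\mathcal A)\preccurlyeq\Pi(\mathcal B)$ in each of the following cases.*

- (a) *$\mathcal B$ has an infinite block.*
- (b) *The blocks of $\mathcal A$ are finite, and $\mathcal B$ has arbitrarily large finite blocks.*
- (c) *The blocks of $\mathcal A$ have bounded finite size, and $\mathcal B$ has infinitely many blocks of size at least $2$.*

*Proof.* Adding singletons, assume that $\mathcal A$ partitions $\Omega$. Colour $\Omega$ with finitely many colours, at least three, using each infinitely often. In case (c), arrange that no colour repeats within a block of $\mathcal A$: list $\Omega$ block by block and use sufficiently many colours cyclically.

Sort the 2-cycles of an involution by the colours of their points. By (I), this shows that $\Pi(\mathcal A)$ is generated by the finitely many groups $\Pi(\mathcal A)\cap\operatorname{Sym}(X)$, where $X$ is a union of two colour classes. It suffices to conjugate each of these into $\Pi(\mathcal B)$.

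Call the nonempty sets $A\cap X$, for $A\in\mathcal A$, *pieces*. There is an injection $X\to\Omega$ that maps each piece into a block of $\mathcal B$ and omits infinitely many points. This is clear in case (a). In cases (b) and (c), each piece fits into infinitely many blocks; in (c) this is because pieces have at most two points. Map the pieces in turn into unused blocks, each time setting aside another unused block.

Since $\Omega\setminus X$ is infinite, the injection extends to a permutation of $\Omega$. This is the required conjugating element. ∎

**Lemma 2.** $1\prec Q\prec P\prec S$.

*Proof.* Lemma 1 gives $Q\preccurlyeq P\preccurlyeq S$, and $1\prec Q$ because $Q$ is uncountable.

Let $H$ be $P$ or $Q$, let $U\subseteq S$ be finite, and put $W=H\cup U\cup U^{-1}$. Then $\langle H\cup U\rangle=\bigcup_{n\ge1}W^n$. Every set $xW^n$ is finite, so we can choose disjoint pairs $\{x_n,y_n\}$ with $y_n\notin x_nW^n$. The involution $f=\prod_n(x_n\ y_n)$ lies in no $W^n$. Hence $S\not\preccurlyeq P$.

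If $H=Q$, then $|xW^n|\le(2+2|U|)^n$ for every $x$. We can therefore choose the pairs inside distinct, sufficiently large blocks of $P$. Then $f\in P$, so $P\not\preccurlyeq Q$. ∎

**Lemma 3.** *Let $\mathcal B$ consist either of infinitely many finite blocks of size at least $2$, or of one infinite block. Put $X=\bigcup\mathcal B$. There is $z\in\operatorname{Sym}(X)$ such that*
$$\Pi(\mathcal B)\le\langle z^p:p\in\Pi(\mathcal B)\rangle .$$

*Proof.* Pair off the points of each block, leaving one over in each finite block of odd size. List all the pairs as $\{x_i,y_i\}$, $i\in\mathbb Z$. For $I\subseteq\mathbb Z$ put
$$t_I=\prod_{i\in I}(x_i\ y_i)\in\Pi(\mathcal B).$$
Let $z$ send $x_i$ to $x_{i+1}$ and $y_i$ to $y_{i+1}$, and fix all other points. The group $N=\langle z^p:p\in\Pi(\mathcal B)\rangle$ is normalized by $\Pi(\mathcal B)$, and it contains
$$z^{-1}z^{t_I}=(t_I)^z\,t_I=t_{(I+1)\triangle I}.$$
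Every $J\subseteq\mathbb Z$ has the form $(I+1)\triangle I$: solve $1_I(i-1)+1_I(i)\equiv1_J(i)\pmod 2$ in both directions from $1_I(0)=0$. So $N$ contains every $\Pi(\mathcal B)$-conjugate of every $t_J$.

If the blocks are finite, these conjugates are all the involutions of $\Pi(\mathcal B)$. If $\mathcal B=\{X\}$, they include all involutions of $\operatorname{Sym}(X)$ that fix infinitely many points of $X$. Any other involution of $\operatorname{Sym}(X)$ is a product of two of these, obtained by dividing its 2-cycles into two infinite sets. In both cases (I) finishes the proof. ∎

**Corollary 4 (Galvin).** *Every countable subset of $S$ lies in a finitely generated subgroup. Consequently $G\approx G_{(\Gamma)}$ for every $G\le S$ and every finite $\Gamma$.*

*Proof.* Identify $\Omega$ with $\mathbb N\times\mathbb Z$, and put $X=\mathbb N\times\{0\}$. By Lemmas 1(a) and 3, there are a finite set $U$ and an element $z\in\operatorname{Sym}(X)$ such that $S$ is generated by $U$ and the $z^p$ with $p\in\operatorname{Sym}(X)$.

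A given countable subset of $S$ requires only countably many of these $p$. List them as $p_n$, $n\in\mathbb Z$, and view them as permutations of $\mathbb N$. Define
$$(x,n)u=(x,n+1),\qquad (x,n)v=(xp_n,n).$$
Then $u^nvu^{-n}$ agrees with $p_n$ on $X$. By (C), the given subset lies in $\langle U\cup\{z,u,v\}\rangle$.

The second assertion follows because $G_{(\Gamma)}$ has countable index in $G$. ∎

## 3. Closed subgroups

In this section $G$ is a closed subgroup of $S$. For $k\in G$, the coset $G_{(\Gamma)}k$ consists of the elements of $G$ that agree with $k$ on $\Gamma$. We need an observation about limits and one about moving points.

**(L)** *Let $\Gamma_0\subseteq\Gamma_1\subseteq\cdots$, and let $g_0,g_1,\ldots\in G$, where $g_{n+1}$ agrees with $g_n$ on $\Gamma_n$. If $\bigcup_n\Gamma_n=\bigcup_n\Gamma_ng_n=\Omega$, then some $g\in G$ agrees with $g_n$ on $\Gamma_n$ for every $n$.*

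Indeed, the union of the restrictions $g_n|_{\Gamma_n}$ is a permutation of $\Omega$ in the closure of $G$.

**(M)** *Let $F\subseteq\Omega$ be finite. Suppose that, for $1\le i\le r$, the orbit of $b_i$ under $G_i=G_{(\Gamma\cup\{b_1,\dots,b_{i-1}\})}$ has more than $|F|$ points. Then every coset $G_{(\Gamma)}k$ in $G$ contains an element that maps all the $b_i$ outside $F$.*

Indeed, start with $h=k$. For $i=1,\dots,r$, choose $u\in G_i$ with $b_iu\notin Fh^{-1}$, and replace $h$ by $uh$. This leaves the images of $b_1,\dots,b_{i-1}$ unchanged.

**Proposition 5.** *If $G$ has type (i) or (ii), then $P\preccurlyeq G$. If $G$ has type (iii), then $Q\preccurlyeq G$.*

*Proof.* In type (iii) we first make a reduction. Choose $\Gamma$ so that the largest orbit size $M$ of $G_{(\Gamma)}$ is finite and as small as possible. Replace $G$ by the closed subgroup $G_{(\Gamma)}$. Then $M\ge2$, and every $G_{(\Delta)}$ has an orbit of size $M$. Such an orbit is necessarily a whole $G$-orbit.

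We construct finite sets $\Gamma_n\subseteq\Omega$ and $K_n\subseteq G$, starting with $\Gamma_0=\varnothing$ and $K_0=\{1\}$. At stage $n$ we find finite sets $B_n,D_n\subseteq\Omega\setminus\Gamma_n$ and a permutation $s_n\in\operatorname{Sym}(D_n)$ with the following property.

> $(*)$ For each $k\in K_n$ and $\sigma\in\operatorname{Sym}(B_n)$ there is $h=h_n(k,\sigma)\in G_{(\Gamma_n)}k$ such that $B_nh\subseteq D_n$ and $bhs_n=b\sigma h$ for all $b\in B_n$.

*Types (i) and (ii).* Put $r=n+2$. No $G_{(\Delta)}$ has a finite bound on its orbit sizes. So we can successively choose $b_1,\dots,b_r$ such that the orbit of $b_i$ under $G_{(\Gamma_n\cup\{b_1,\dots,b_{i-1}\})}$ has more than $|\Gamma_n|+r\cdot r!\,|K_n|$ points. These points are distinct and lie outside $\Gamma_n$. Put $B_n=\{b_1,\dots,b_r\}$.

By (M), we can choose the elements $h=h_n(k,\sigma)\in G_{(\Gamma_n)}k$ one at a time so that the sets $B_nh$ are disjoint from $\Gamma_n$ and from each other. Let $D_n$ be the union of these sets, and define $s_n$ on each of them by the equation in $(*)$.

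*Type (iii).* Choose an $M$-point orbit $O$ of $G_{(\Gamma_n)}$, and then an $M$-point orbit $O'$ of $G_{(\Gamma_n\cup O)}$. Take $a\ne a'$ in $O$ and $b\ne b'$ in $O'$. Put
$$B_n=\{a,b\},\qquad D_n=\{a,b,a',b'\},\qquad s_n=(a'\ b').$$
Both $O$ and $O'$ are $G$-invariant. So within any coset $G_{(\Gamma_n)}k$ we can first send $a$ to any point of $O$, and then, keeping that image, send $b$ to any point of $O'$. For $\sigma=1$, choose $h$ sending $(a,b)$ to $(a,b)$. For $\sigma=(a\ b)$, choose $h$ sending $(a,b)$ to $(a',b')$. This gives $(*)$.

*All three types.* Let $K_{n+1}$ be the set of chosen elements $h_n(k,\sigma)$, and put
$$\Gamma_{n+1}=\Gamma_n\cup B_n\cup D_n\cup\{n\}\cup\{nh^{-1}:h\in K_{n+1}\}.$$
This completes the recursion. The $B_n$ form a block system $\mathcal B$. The $D_n$ are pairwise disjoint, so some $s\in S$ agrees with $s_n$ on $D_n$ for every $n$.

Given $p\in\Pi(\mathcal B)$, put $g_0=1$ and $g_{n+1}=h_n(g_n,p|_{B_n})$. The point $n$ lies in both $\Gamma_{n+1}$ and $\Gamma_{n+1}g_{n+1}$. So (L) gives $g\in G$ that agrees with $g_{n+1}$ on $B_n$ for every $n$. By $(*)$,
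$$gsg^{-1}\ \text{ agrees with }\ p\ \text{ on }\ \textstyle\bigcup\mathcal B .$$
Take $z$ from Lemma 3. By (C), every $z^p$ with $p\in\Pi(\mathcal B)$ lies in $\langle G\cup\{s,z\}\rangle$. Hence $\Pi(\mathcal B)\preccurlyeq G$. Lemma 1(b) or 1(c) now gives the conclusion. ∎

**Proposition 6.** *If $G$ has type (i), then $S\preccurlyeq G$.*

*Proof.* Start afresh with $\Gamma_0=\varnothing$. Choose a point $a_n$ with infinite $G_{(\Gamma_n)}$-orbit, and put $\Gamma_{n+1}=\Gamma_n\cup\{a_n,n\}$. The set $A=\{a_0,a_1,\dots\}$ is infinite, and the $\Gamma_n$ exhaust $\Omega$.

Any finite $B\subseteq A\setminus\Gamma_n$, listed in order of increasing index, satisfies the hypothesis of (M) for $\Gamma=\Gamma_n$ and every finite $F$. There are only countably many triples $(n,B,C)$, where $B\subseteq A\setminus\Gamma_n$ is finite and nonempty and $C$ is a right coset of $G_{(\Gamma_n)}$ in $G$. For each triple in turn, use (M) to choose $h\in C$ so that $Bh$ is disjoint from the sets chosen earlier. The sets $Bh$ form a system $\mathcal D$ of finite blocks with the following property.

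> $(**)$ For every $n$, every $k\in G$ and every finite $B\subseteq A\setminus\Gamma_n$, some element of $G_{(\Gamma_n)}k$ maps $B$ into a block of $\mathcal D$.

We claim that every involution $\tau\in\operatorname{Sym}(A)$ is a product of two $G$-conjugates of elements of $\Pi(\mathcal D)$.

We construct elements $g_j\in G$ and sets $\Delta_0\subseteq\Delta_1\subseteq\cdots$, each equal to some $\Gamma_n$. Start with $g_0=g_1=1$ and $\Delta_0=\Delta_1=\varnothing$. For $j=0,1,2,\dots$ do the following.

1. Let $E_j$ be the union of the 2-cycles of $\tau$ that meet $\Delta_{j+1}$ but not $\Delta_j$. This is a finite subset of $A\setminus\Delta_j$.
2. By $(**)$, choose $g_{j+2}\in G_{(\Delta_j)}g_j$ that maps $E_j$ into a block of $\mathcal D$.
3. Choose $\Delta_{j+2}\supseteq\Delta_{j+1}\cup E_j$ among the $\Gamma_n$, so large that both $\Delta_{j+2}$ and $\Delta_{j+2}\,g_{j+2}$ contain $\{0,\dots,j\}$.

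Apply (L) separately to the even-indexed and the odd-indexed pairs $(\Delta_j,g_j)$. We obtain $g,g'\in G$ such that $g$ maps each $E_{2i}$ into a block of $\mathcal D$, and $g'$ maps each $E_{2i+1}$ into a block of $\mathcal D$.

Every 2-cycle of $\tau$ lies in exactly one $E_j$. Write $\tau=\tau_0\tau_1$, where $\tau_0$ collects the 2-cycles with $j$ even and $\tau_1$ collects the rest. Then $\tau_0^{\,g}$ and $\tau_1^{\,g'}$ belong to $\Pi(\mathcal D)$. This proves the claim.

By (I), it follows that $\operatorname{Sym}(A)\le\langle G\cup\Pi(\mathcal D)\rangle$. Lemma 1(b) and Proposition 5 give $\Pi(\mathcal D)\preccurlyeq P\preccurlyeq G$. With Lemma 1(a), we conclude that $S\preccurlyeq\operatorname{Sym}(A)\preccurlyeq G$. ∎

The reason for using two sequences is step 3. To make one limit surjective, we must freeze it on finitely many further points of $A$. The remaining 2-cycles through those points are handed to the other sequence.

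## 4. Proof of the theorem

Let $G$ be closed. If $G$ has type (i), then $G\approx S$ by Proposition 6.

Otherwise, choose $\Gamma$ as in the definition of the type of $G$, and let $\mathcal A$ be the partition of $\Omega$ into $G_{(\Gamma)}$-orbits. By Corollary 4,
$$G\approx G_{(\Gamma)}\le\Pi(\mathcal A).$$

- In type (ii), Lemma 1(b) gives $G\preccurlyeq P$, and Proposition 5 gives $P\preccurlyeq G$.
- In type (iii), Lemma 1(c) gives $G\preccurlyeq Q$, and Proposition 5 gives $Q\preccurlyeq G$.
- In type (iv), $G\approx G_{(\Gamma)}=1$.

The groups $1,Q,P,S$ are closed, and they form a strict chain by Lemma 2. ∎

### Supplementary statements

The further descriptions of the classes in [1, §§6–8] also follow.

Let $\mathcal A$ be a partition of $\Omega$ into finite sets. By Lemma 1, $\Pi(\mathcal A)\approx P$ if the block sizes are unbounded. Likewise $\Pi(\mathcal A)\approx Q$ if the sizes are bounded and infinitely many blocks have more than one point. By Corollary 4, the class of $1$ consists exactly of the countable subgroups.

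Finally, for any $G\le S$, the conditions *discrete*, *of type (iv)*, and *countable and closed* are equivalent. The first two are equivalent because the $G_{(\Gamma)}$ form a neighbourhood basis at the identity. A countable closed group is equivalent to $1$, so it has type (iv) by the theorem. Conversely, suppose $G_{(\Gamma)}=1$. Elements of $G$ are then determined by their restrictions to $\Gamma$, so $G$ is countable. If $f$ lies in the closure of $G$, the unique $g\in G$ that agrees with $f$ on $\Gamma$ must agree with $f$ on every larger finite set. So $f=g$, and $G$ is closed.
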